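\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\bP{\mathbb{P}}
\def\p{\partial}
\def\d{\,\mathrm{d}}
\def\Divv{\mathrm{div}_v}
\def\ls{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Kinetic shocks and the Riemann problem\\ for self-organized hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
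The self-organized hydrodynamic equations, which arise from kinetic flocking models of Vicsek and Cucker-Smale type, are not in conservation form and so do not determine their own shock waves. We derive their weak shocks from the kinetic equation. For small Riemann data near a linearly stable flock, we prove that the kinetic solution is global and converges, with an explicit rate, to a unique pattern of rarefactions and kinetic shocks. Linear stability is proved in several regimes, including the Vicsek model at low noise. We compute the jump condition up to the first order that the fluid equations leave undetermined. For the Vicsek model at low noise it differs from the conservative and viscous conditions proposed in the literature. At that order it is exponentially close to the conservation of density times angle, yet no conservation law other than mass holds exactly.
\end{abstract}

\section{Introduction}

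Large groups of self-propelled agents that align with their neighbors \cite{Vic} are described at the mesoscopic level by nonlinear Fokker-Planck equations. We consider agents moving in the plane, whose distribution $f^\eps(t,x,v)$ depends on one space variable $x\in\R$ and solves
\begin{equation}\label{kin}
\p_t f^\eps+v_1\p_x f^\eps=\frac1\eps Q(f^\eps),\qquad Q(f)=\Divv\{\sigma\nabla_v f+f\nabla_v\Phi_{\Omega[f]}\},
\end{equation}
where $\sigma>0$ is the noise and
$$
\Omega[f]=\frac{\int vf\d v}{|\int vf\d v|},\qquad \Phi_\Omega(v)=\frac{|v-\Omega|^2}2+V(|v|).
$$
If $v\in\mathbb S^1$ and the derivatives are tangential, this is the kinetic \emph{Vicsek model} of Degond and Motsch \cite{DM}. If $v\in\R^2$, it is the model of Cucker-Smale type studied by Aceves-S\'anchez, Bostan, Carrillo and Degond \cite{ABCD}. In that case we take $V=0$ or $V=V_{\alpha,\beta}=\beta|v|^4/4-\alpha|v|^2/2$, with $\alpha,\beta>0$.

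Write $\Omega=(\cos\ph,\sin\ph)$ and $\Omega^\perp=\p_\ph\Omega$. The equilibria with nonzero flux are $\rho M_\ph$, where $M_\ph$ is the probability density proportional to $e^{-\Phi_\Omega/\sigma}$. Momentum is not conserved. Its role is played by the generalized collision invariant $\psi_\ph$, for which $\Divv(M_\ph\nabla_v\psi_\ph)$ is a multiple of $(v\cdot\Omega^\perp)M_\ph$. We normalize it by $\int\psi_\ph M_\ph\d v=0$ and $\int\psi_\ph\p_\ph M_\ph\d v=1$. The formal limit of \eqref{kin} found in \cite{DM,ABCD} is the system of self-organized hydrodynamics
\begin{equation}\label{soh}
\p_t\rho+\p_x(c_1\rho\cos\ph)=0,\qquad \p_t\ph+c_2\cos\ph\,\p_x\ph-\sigma\sin\ph\,\frac{\p_x\rho}\rho=0,
\end{equation}
with $c_1=\int(v\cdot\Omega)M_\ph\d v>0$ and $c_2=\int(v\cdot\Omega)\psi_\ph\p_\ph M_\ph\d v$. Its characteristic speeds $\lambda_1(\ph)\le\lambda_2(\ph)$ are the roots $s$ of
$$
P(\ph,s)=(c_1\cos\ph-s)(c_2\cos\ph-s)-\sigma c_1\sin^2\ph .
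$$

The convergence theorems of \cite{JXZ,JLZ} concern smooth solutions. At a discontinuity, the second equation in \eqref{soh} has no meaning of its own, and a jump condition has to be supplied \cite{DLM}. Motsch and Navoret \cite{MN} put \eqref{soh} in conservation form, with densities $\rho$ and $\log|\tan(\ph/2)|$. They observed that the resulting shocks disagree with particle simulations, and they called for a theory of nonconservative relaxation limits. Recently Berthon, Compain, Par\'es and Pimentel-Garc\'ia \cite{BCPP,BCPP2} solved the Riemann problem with another jump condition, which comes from the travelling waves of the viscous system of \cite{DLMP}. The viscosity of that system models a nonzero interaction range. To our knowledge, it was not known which shocks \eqref{kin} selects, nor whether its solutions converge when shocks are present. We answer both questions for waves of small amplitude.

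Fix a direction $\ph_*$, and put $M=M_{\ph_*}$, $L=DQ(M)$, $U=(\rho,\ph)$ and $\cM(U)=\rho M_\ph$. Since $Q$ is homogeneous of degree one, we lose nothing by working near $U_*=(1,\ph_*)$. We use the spaces
$$
H=L^2(M^{-1}\d v),\qquad H^+=\{u:\ u/M\in H^1(M\d v)\},
$$
with norms $|\cdot|$ and $|\cdot|_+$. We call $\ph_*$ \emph{regular} if $\sin\ph_*\ne0$ and $\lambda_1'(\ph_*)\lambda_2'(\ph_*)\neq0$, so that \eqref{soh} is strictly hyperbolic and genuinely nonlinear near $U_*$. For the Vicsek model this leaves out finitely many directions \cite{MN}. We also require the uniform flock to be linearly stable.

\medskip\noindent
(S) \emph{For real $\xi\ne0$, the operator $L-i\xi v_1$ has no eigenvalue with $\mathrm{Re}\,z\ge0$. The two eigenvalues issued from $0$ are $-i\lambda_k\xi-\nu_k\xi^2+O(\xi^3)$, with $\nu_1,\nu_2>0$.}

\begin{proposition}\label{propS}
Let $\sin\ph_*\neq0$. Condition {\rm(S)} holds in each of the following cases:
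\begin{itemize}
\item[a)] $v\in\R^2$, $V=0$, and any $\sigma>0$;
\item[b)] $v\in\R^2$, $V=V_{\alpha,\beta}$ with $\alpha<1$, and $\sigma$ small enough;
\item[c)] the Vicsek model, with $\sigma$ small enough or large enough;
\item[d)] the Vicsek model, with any $\sigma>0$ and $|\sin\ph_*|$ small enough in terms of $\sigma$.
\end{itemize}
The thresholds in b) and c) do not depend on $\ph_*$.
\end{proposition}

Below, $\delta_0>0$ is a sufficiently small constant, depending on the model and on $\ph_*$.

\begin{defin}
A weak kinetic $k$-shock is a triple $(U_-,U_+,s)$, with $U_-\ne U_+$, for which there is a Lipschitz profile $F:\R\to H^+$ such that
$$
(v_1-s)F'=Q(F),\qquad F(\pm\infty)=\cM(U_\pm),\qquad |s-\lambda_k(\ph_*)|+|F-M|_++|F'|_+\le\delta_0 .
$$
A wave pattern is a function $U(x/t)$ made of a $1$-wave followed by a $2$-wave. Each wave is a weak kinetic shock or a rarefaction of \eqref{soh}, possibly trivial, with values within $\delta_0$ of $U_*$.
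\end{defin}

Our main result is the hydrodynamic limit for discontinuous data.

\begin{theorem}\label{main}
Let $\ph_*$ be regular and satisfy {\rm(S)}. Any two states $U_L,U_R$ close enough to $U_*$ are joined by exactly one wave pattern $U(x/t)$. For every $\eps>0$, equation \eqref{kin} with the data
$$
f^\eps(0,x,\cdot)=\cM(U_L)\ \text{ for }x<0,\qquad f^\eps(0,x,\cdot)=\cM(U_R)\ \text{ for }x>0,
$$
has a global solution, and
\begin{equation}\label{rate}
\int_\R\big|f^\eps(t,x,\cdot)-\cM(U(x/t))\big|^2\d x\le C\big(\eps+\sqrt{\eps t}\,\big)\qquad\text{for all }t>0,\ \eps>0 .
\end{equation}
The convergence in $H$ is uniform on compact subsets of $\{t>0\}$ that avoid the shocks.
\end{theorem}

The solution is unique among those that stay in a fixed small ball around $M$ in $H$ and satisfy $f^\eps-f^\eps(0)\in C_tL^2_xH\cap L^2_{t,\rm loc}L^2_xH^+$.

To state the jump conditions, let
$$
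y(\ph,s)=c_1\cos\ph-s,\qquad N(\ph,s)=\frac{c_1\sin\ph}{y(\ph,s)},\qquad N_k(\ph)=N(\ph,\lambda_k(\ph)).
$$
The vector $(\rho N_k,1)$ is the $k$-th eigenvector of \eqref{soh}. Let $g_k$ be the solution with zero mass of
\begin{equation}\label{corr}
\sigma\Divv\Big(M_\ph\nabla_v\frac{g_k}{M_\ph}\Big)=(v_1-\lambda_k)e_k,\qquad e_k=N_kM_\ph+\p_\ph M_\ph .
\end{equation}
With $N$ and its partial derivative evaluated at $s=\lambda_k(\ph)$, we define
\begin{equation}\label{theta}
(\mu_0,\mu_1,\mu_2)=\int(1,\psi_\ph,\p_\ph\psi_\ph)(v_1-\lambda_k)g_k\d v,\qquad
\vartheta_k(\ph)=\frac{c_1\mu_2+\sigma\mu_0\,\p_\ph N}{c_1\mu_1+\sigma\mu_0N}.
\end{equation}
Square brackets denote jumps, as in $[\ph]=\ph_+-\ph_-$.

\begin{theorem}\label{jump}
Let $\ph_*$ be regular and satisfy {\rm(S)}. Every weak kinetic $k$-shock satisfies $\lambda_k(\ph_+)<s<\lambda_k(\ph_-)$, the mass balance $s[\rho]=[c_1\rho\cos\ph]$, and
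\begin{equation}\label{RH}
s=\lambda_k+\Big(\frac{\lambda_k'}{12}\,\Gamma_k-\frac{\p_\ph^2P}{24\,\p_sP}\Big)[\ph]^2+O(|[\ph]|^3),\qquad \Gamma_k=2N_k-\vartheta_k .
\end{equation}
The coefficients are evaluated at $\bar\ph=(\ph_-+\ph_+)/2$ and $\lambda_k(\bar\ph)$.
\end{theorem}

The coefficient $\Gamma_k$ is the first piece of information on shocks that \eqref{soh} does not contain. The jump conditions of \cite{MN} and \cite{BCPP} also have the form \eqref{RH}, with $\Gamma_k=N_k-\cot\ph$ and $\Gamma_k=3N_k$ respectively. The next result shows that, at low noise, the Vicsek model \eqref{kin} selects neither of them.

\begin{theorem}\label{expl}
\begin{itemize}
\item[a)] If $v\in\R^2$ and $V=0$, then $\sigma N_k^2=1$ and $\vartheta_k=\cot\ph\,(3\cos^2\ph-1)/(2+\cos^2\ph)$.
\item[b)] For the Vicsek model, as $\sigma\to0$ and locally uniformly in $\{\sin\ph\ne0\}$,
$$
\sigma N_k^2\to1,\qquad \vartheta_k=4\pi\sigma^{-3}e^{-2/\sigma}(\cot\ph+o(1)).
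$$
\item[c)] Consider the model in a) with any $\sigma$, or the Vicsek model with $\sigma$ small enough, and let $\ph_*$ be regular. If smooth functions $E(U),q(U)$ satisfy $s[E]=[q]$ across all weak kinetic shocks, then $E$ is an affine function of $\rho$ near $U_*$. Hence no conservative form of \eqref{soh} has the right shocks.
\end{itemize}
\end{theorem}

We do not treat strong waves or non-regular directions. Outside the cases of Proposition \ref{propS}, condition (S) remains a hypothesis.

For the Boltzmann equation, weak shock profiles were constructed in \cite{CN}; see \cite{PZ} for an approach by center manifolds. Limits with shocks were obtained in \cite{Yu,HWWY,CKK}, and the stability of Riemann patterns in \cite{WY}. These works use conservation laws and a symmetric linearized operator. Nonconservative systems with artificial viscosity are treated in \cite{BB}, and diffusive corrections for the Vicsek model were computed formally in \cite{DY}. Equation \eqref{kin} has a single conservation law and no known entropy, and $L$ is in general not symmetric. We replace these structures by a damping estimate, in the spirit of \cite{MZ}, which makes the Chapman-Enskog closure valid in $L^2_{t,x}$ uniformly in time. We combine it with Goodman's weights \cite{Go}, and with the shifts and the Poincar\'e inequality used by Kang, Vasseur and Wang \cite{KV,KVW}.

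Section \ref{sec2} contains the linear estimates and the proof of Proposition \ref{propS}. In Section \ref{sec3} we construct the profiles and prove Theorem \ref{jump}. Section \ref{sec4} establishes the nonlinear stability of the wave patterns. Theorems \ref{main} and \ref{expl} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Let $H^-$, with norm $|\cdot|_-$, be the dual of $H^+$ with pivot $H$. An integration by parts shows that $|u|_+$ is equivalent to $\|w\|_{H^1}+\|w\nabla\Phi_{\Omega_*}\|_{L^2}$, where $w=u/\sqrt M$. Thus $H^+\subset H$ is compact, and the multiplication $A$ by $v_1$ is bounded from $H^+$ to $H$ and from $H$ to $H^-$. We have $Q=Q_0+Q_1$, where $Q_0f=\sigma\Divv(M\nabla_v(f/M))$ and $Q_1$ is smooth from a neighborhood of $M$ in $H$ into $H^-$. Hence the operators $L_U=DQ(\cM(U)):H^+\to H^-$ are Fredholm of index zero, and so are $z+i\xi A-L_U$.

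Write $\av h=\int hM\d v$, $\cL h=Q_0(Mh)/M$, $\cD(h,k)=\sigma\av{\nabla h\cdot\nabla\bar k}$ and $\cD(h)=\cD(h,h)$. Let $e$ be $v\cdot\Omega_*^\perp$, normalized in $L^2(M)$. The functions $M$ and $eM$ are tangent to the equilibria, and a perturbation orthogonal to $e$ does not change $\Omega$. Therefore
\begin{equation}\label{Lform}
L(Mh)=M\cL g\qquad\text{if }h=h_0+h_1e+g,\quad \av g=\av{ge}=0,
\end{equation}
with constants $h_0,h_1$. If $zh=\cL g$ and $\mathrm{Re}\,z\ge0$, testing with $g$ gives $g=0$. So $0$ is the only eigenvalue of $L$ in this half plane, and $\ker L$ is the range of $D\cM(U_*)$.

Set $\Pi_Uu=(\int u\d v,\rho^{-1}\int\psi_\ph u\d v)$. As in \cite{DM,ABCD},
\begin{equation}\label{Pi}
\Pi_UL_U=0,\qquad \Pi_UD\cM(U)=I,\qquad \Pi_UAD\cM(U)=\cA(U),
\end{equation}
where $\cA$ is the matrix of \eqref{soh}. When $v\in\R^2$, testing the equations of $\psi_\ph$ and $g_k/M_\ph$ with truncated exponential weights shows that these functions lie in $H^1(e^{|v|}M_\ph\d v)$. So for $U$ near $U_*$, $\Pi_U$ is bounded on $H^-$ and $g_k\in H^+$. Both are smooth in $U$, because $L_U$ is a smooth Fredholm family with two-dimensional kernel. We drop the argument $U$ when $U=U_*$, and put $u^\perp=u-D\cM\,\Pi u$.

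Testing \eqref{corr} with $\psi_\ph$ gives $\int(v\cdot\Omega^\perp)g_k\d v=0$, so that $L_Ug_k=(A-\lambda_k)e_k$. At $\rho=1$, a left eigenvector of $\cA$ is $(\sigma N_k/c_1,1)$. Second order perturbation theory then gives
\begin{equation}\label{nu}
\zeta_k:=\mu_1+\sigma N_k\mu_0/c_1=-(1+\sigma N_k^2/c_1)\,\nu_k .
\end{equation}
In particular, (S) ensures that $\vartheta_k$ is well defined.

\begin{lemma}\label{res}
For $\mathrm{Re}\,z\ge0$, $\xi\in\R$, $u\in H^+$ and $F=(z+i\xi A-L)u$,
$$
\mathrm{Re}\,z\,|u|^2+|u|_+^2\ls|F|_-^2+|u|^2,\qquad (1+|\xi|)^{1/5}|u|\ls|F|_-+|u|_+ .
$$
The inverse of $z-L$ on $\ker\Pi$ is bounded from $H^-$ to $H^+$, uniformly for $\mathrm{Re}\,z\ge0$. Under {\rm(S)}, and for any $\xi_0>0$, so is $(z+i\xi A-L)^{-1}$, uniformly for $\mathrm{Re}\,z\ge0$ and $|\xi|\ge\xi_0$.
\end{lemma}

\begin{proof}
The first bound follows by testing with $u$. Let $K=|F|_-+|u|_+$, $|\xi|\ge1$ and $\ell=|\xi|^{3/5}$. Put $b=\mathrm{Im}\,z+\xi v_1$, and let $\chi$ be $b/\ell$ truncated at $\pm1$. Testing with $\chi u$ and taking imaginary parts gives
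$$
\ell\int_{|b|\ge\ell}\frac{|u(v)|^2}M\d v\ls K\big(|u|_++|\xi|\ell^{-1}|u|\big).
$$
The set $\{|b|<\ell\}$ is a strip, or a union of at most two arcs, of width $O((\ell/|\xi|)^{1/2})$. By the one-dimensional Sobolev inequality it contributes $O(|\xi|^{-1/5}|u||u|_+)$ to $|u|^2$. Hence $|u|^2\ls|\xi|^{-1/5}K|u|+|\xi|^{-3/5}K^2$, which gives the second bound. Testing with $u$ also gives $|z||u|^2\ls(1+|\xi|)K^2$. So $|u|_+\ls|F|_-$ when $|z|+|\xi|$ is large. On the remaining compact sets the operators are injective, hence invertible, and they depend continuously on $(z,\xi)$.
\end{proof}

Consider now the equation
\begin{equation}\label{lin}
\p_tu+A\p_xu=Lu+F\quad\text{on }[0,T]\times\R,\qquad I:=\|u(0)\|_{L^2_xH}+\|F\|_{L^2_{t,x}H^-}<\infty .
\end{equation}
By Lions' theorem, applied to each Fourier mode in $x$, it has a unique solution in $C_tL^2_xH\cap L^2_{t,x}H^+$. Its norm is $O(I)$ when $T\le1$.

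\begin{lemma}\label{evol}
\begin{itemize}
\item[a)] If $T\le1$, then $\|u\|_{L^2_tH_x^{1/10}H}\ls I$.
\item[b)] If the term $A\p_xu$ is deleted and $u,F$ take values in $\ker\Pi$, then $\|u\|_{L^\infty_tL^2_xH}+\|u\|_{L^2_{t,x}H^+}\ls I$, uniformly in $T$.
\item[c)] Under {\rm(S)}, for every $\eta>0$ there is $C_\eta$, independent of $T$, such that
$$
\|u\|_{L^\infty_tL^2_xH}+\|u^\perp\|_{L^2_{t,x}H^+}\le\eta\|u\|_{L^2_{t,x}H}+C_\eta I .
$$
\end{itemize}
\end{lemma}

\begin{proof}
We work mode by mode and extend $F$ by zero for $t>T$. For $\tau\le1$, the function $\min(1,t/\tau)u$ has zero initial value and a source of size $O(\tau^{-1/2}I)$. For a), take $\tau=(1+|\xi|)^{-1/5}$, and apply Plancherel's theorem and Lemma \ref{res} on a line $\mathrm{Re}\,z=C$, with $C$ large. The times $t<\tau$ and $t>\tau$ each contribute $O(\tau^{1/2}I)$ to the norm in $L^2_tH$.

Now take $\tau=1$. Lemma \ref{res} and the Paley-Wiener theorem give the $L^2_t$ bound in b), and the energy identity gives the other bound. In the same way, the modes $|\xi|\ge\xi_0$ in c) are bounded by $C_{\xi_0}I$ in $L^2_{t,x}H^+$. For $|\xi|<\xi_0$ we apply b) to $\p_tu^\perp=Lu^\perp+(F-i\xi Au)^\perp$. Thus
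$$
\|u^\perp\|_{L^2_{t,x}H^+}\le C\xi_0\|u\|_{L^2_{t,x}H}+C_{\xi_0}I .
$$
Since $Lu=Lu^\perp$, we also have $\frac{\d}{\d t}\int|u|^2\d x\ls\int(|u^\perp|_++|F|_-)(|u|+|u^\perp|_+)\d x$. Taking $\xi_0$ small proves c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propS}]
In this proof $\|\cdot\|$ is the norm of $L^2(M)$, and parity refers to the reflection across $\R\Omega_*$. Let $\psi$ be the multiple of $\psi_{\ph_*}$ with $\av{\psi e}=1$, and let $r=\psi-e$. Then $r$ is odd and orthogonal to all affine functions of $v$. For $g\perp e$ we have $\cD(g,\psi)=0$, that is, $\cD(g,e)=-\cD(g,r)$. In particular
\begin{equation}\label{Dr}
\cD(r)=\av{r(\cL e+ce)}\qquad\text{for every constant }c .
\end{equation}
Let $a$ be $v_1-\av{v_1}$, normalized in $L^2(M)$. Condition (S) is unchanged if we replace $v_1$ by $a$, or multiply $\cL$ and $\cD$ by a positive number.

\emph{Step 1.} In cases b) and c), consider any sequence of directions, with $\sigma$ tending to $0$ or to $\infty$. We claim that the Poincar\'e constant of $\cD$ stays bounded, that the moments of $a$ and $e$ stay bounded, and that
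\begin{equation}\label{rsmall}
\cD(r)+\|ar\|\to0 .
\end{equation}
In case a) this is true for a constant sequence, since $r=0$.

On the circle let $\theta$ be the angle from $\Omega_*$. Then $\cL=\sigma\p_\theta^2-\sin\theta\,\p_\theta$ and $\cL e=-(\sigma+\cos\theta)e$. If $\sigma\to\infty$, we divide $\cL$ by $\sigma$. The measure $M$ becomes uniform, and the claim follows from \eqref{Dr}.

In case b), $\nabla^2\Phi_{\Omega_*}\ge1-\alpha$, which gives the Poincar\'e inequality. Let $v_0$ be the minimum point of $\Phi_{\Omega_*}$ and $w=(v-v_0)/\sqrt\sigma$. The law of $w$ converges, with all its moments, to a nondegenerate Gaussian. An integration by parts gives $\||w|h\|^2\ls\|h\|^2+\cD(h)$. Since $\cL e=-(1-\alpha+\beta|v|^2)e$, the claim follows from \eqref{Dr}.

On the circle with $\sigma\to0$, the variable $w=\theta/\sqrt\sigma$ becomes a standard Gaussian. On $(0,\pi)$ we have
\begin{equation}\label{tail}
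\int_\theta^\pi M\ls\sqrt\sigma M(\theta),\qquad\int_0^\theta M^{-1}\ls\sqrt\sigma M(\theta)^{-1},
\end{equation}
so Muckenhoupt's criterion gives the Poincar\'e inequality. Then $\cD(r)\to0$ by \eqref{Dr}. A direct integration (see also \cite{Fr}) gives
\begin{equation}\label{psi}
\p_\theta\psi_{\ph_*}=\frac1{1-\kappa}\Big(1-\frac\kappa{2\pi M}\Big),\qquad\kappa=I_0(1/\sigma)^{-2},
\end{equation}
where $I_n$ denotes the modified Bessel function. Hence $|\psi_{\ph_*}|\ls|\theta|$ and $|r|\ls|w|$. As $|a|\ls1+w^2$, we get $\|ar\|^2\le\|r\|\|a^2r\|\to0$.

\emph{Step 2.} Suppose that (S) fails along the sequence. We show that there are numbers $h_0$ such that
\begin{equation}\label{star}
h_0\av{ae}=O(1),\qquad\av{a(h_0+e)\chi}\to0,
\end{equation}
for all real $\chi\perp1,e$ with $\cD(\chi)+\|a\chi\|=O(1)$.

Assume first that $(z+i\xi a)h=\cL g$, with $h\neq0$ as in \eqref{Lform}, $\xi\ne0$ and $\mathrm{Re}\,z\ge0$. Testing with $h$ gives $\cD(g)\le\mathrm{Re}(\bar h_1\cD(g,r))$. If $h_1=0$, then $g=0$ and $h=0$. So we may take $h_1=1$, and then $\cD(g)\le\cD(r)$. Testing with $1$ and $\psi$ gives
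$$
zh_0=-i\xi\av{ah},\qquad z(1+\av{gr})=-i\xi\av{a\psi h}.
$$
Thus $|z|\ls|\xi|$ and $h_0\av{ae}=O(1)$. Next we test with $r$. Since $\av{ar}=0$ and $\av{aer}$ is real,
$$
\cD(g)\le\mathrm{Re}\,\cD(g,r)=-\mathrm{Re}\av{(z+i\xi a)gr}\le o(1)|\xi|\,\|g\| .
$$
Therefore $\cD(g)^{1/2}=o(1)\min(1,|\xi|)$. Testing with $\chi$ and dividing by $\xi$ gives \eqref{star}.

Assume instead that $\nu_k\le0$. Let $h_0+e$ be proportional to $e_k/M$, let $\lambda=O(1)$ be the normalized speed, and solve $\cL g=(a-\lambda)(h_0+e)$ with $g\perp1,e$. By \eqref{nu}, $\nu_k$ is a positive multiple of
$$
-\av{(h_0+\psi)(a-\lambda)g}=\cD(g)-\av{(a-\lambda)rg}.
$$
So $\cD(g)\to0$, and testing with $\psi$ and $\chi$ gives \eqref{star} again.

\emph{Step 3.} Leave aside the circle with $\sigma\to0$. Let $\chi$ be the component of $ae$ orthogonal to the affine functions. Then $\av{a(h_0+e)\chi}=\|\chi\|^2$. For the limiting Gaussian or uniform law, a product of two nonzero linear forms is not affine. So $\|\chi\|$ is bounded below, which contradicts \eqref{star}.

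On the circle with $\sigma\to0$, we have $a\to a_1(w^2-1)+a_2w\ne0$ along a subsequence. Take for $\chi$ the component of $e^3$ orthogonal to $e$. Then $\av{a\chi}=0$, and \eqref{star} gives $a_1=0$. Hence $a_2\ne0$ and $h_0$ is bounded. Now $\chi=e^2-1$ contradicts \eqref{star}. This proves a), b) and c).

\emph{Step 4.} For d), we first take $\ph_*=0$; the case $\ph_*=\pi$ is symmetric. Even and odd functions now decouple. On even functions $L=Q_0$, and the requirements of (S) follow by testing with the solution. For odd $u$, the positivity of $e$ on $(0,\pi)$ gives the ground state inequality
\begin{equation}\label{hardy}
\cD(u)\ge\av{(\sigma+\cos\theta)|u|^2}.
\end{equation}
Let $h$ be an odd eigenfunction with $z=\gamma-i\xi s$ and $\gamma\ge0$. As before we may take $h_1=1$. The function $u=((1+i\xi)h-e)/(i\xi)$ satisfies $\av{ue}=1$ and $(z+i\xi\cos\theta-\cL)u=(\sigma+iz/\xi)e$. Testing with $u$ gives
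$$
\gamma\|u\|^2+\cD(u)=\sigma+s,\qquad\av{(\cos\theta-s)|u|^2}=\gamma/\xi^2\ge0 .
$$
Hence $\sigma+s>0$, and \eqref{hardy} yields $\|u\|\le1$. So $u=e$ and $h=e$, which is not an eigenfunction.

Next, $\cL\psi=-(\sigma+c_2)e$, so $\cD(\psi)=\sigma+c_2$ and $\cL r=(\cos\theta-c_2)e$. The coefficient $\nu$ of the odd mode is therefore $-\av{(\cos\theta-c_2)\psi r}=-\av{(\cos\theta-c_2)\psi^2}$. By \eqref{hardy} it is at least $(\sigma+c_2)\|r\|^2>0$. Finally, $\cD(\psi)\le\cD(e)$ and Tur\'an's inequality give $c_2\le I_2/I_1<I_1/I_0=c_1$, so the two speeds are distinct. Thus (S) holds at $\ph_*=0$. It persists for nearby directions, by analytic perturbation theory for small $\xi$, and by Lemma \ref{res} and a Neumann series for the other $\xi$.
\end{proof}

\section{Characterization of the kinetic shocks}\label{sec3}

From now on $\ph_*$ is regular and satisfies (S). For a profile $F$, let $\rho(x)$ and $\ph(x)$ be its density and the angle of $\Omega[F]$, and let $g=F-\rho M_\ph$.

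\begin{proposition}\label{prof}
a) For $\ph_0$ near $\ph_*$ and $\delta>0$ small, there is a weak kinetic $k$-shock with
$$
s=\lambda_k(\ph_0),\qquad\ph_\pm=\ph_0\mp\tfrac\delta2\,\mathrm{sgn}\,\lambda_k'+O(\delta^2),
$$
whose end states depend continuously on $(\ph_0,\delta)$.

b) Consider any weak kinetic $k$-shock. Put $\delta=|[\ph]|$ and define $\ph_0$ by $\lambda_k(\ph_0)=s$. Then $\ph_0$ lies strictly between $\ph_-$ and $\ph_+$, the function $\ph$ is strictly monotone, and
\begin{gather}
F'=\rho\ph'(e_k+O(\delta)),\qquad|g(x)|_++\|F'\|_{H^1(x,x+1;H^+)}\ls|\ph'(x)|,\label{p1}\\
\nu_k\ph'=\tfrac12\lambda_k'\,(\ph-\ph_-)(\ph-\ph_+)(1+O(\delta)),\label{p2}\\
\int_{\ph_-}^{\ph_+}e^{-\vartheta_k(\ph-\ph_0)}\,\frac{P(\ph,s)}{y(\ph,s)^2}\d\ph=O(\delta^4).\label{p3}
\end{gather}
Here $e_k,\nu_k,\lambda'_k,\vartheta_k$ are evaluated at $\ph_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a center manifold.} Let $s=\lambda_k(\ph_0)$, $L_0=L_{(1,\ph_0)}$ and $F=M_{\ph_0}+u$. The profile equation reads
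$$
(A-s)u'=L_0u+n(u),
$$
where $n:H\to H^-$ is smooth near $0$ and vanishes to second order. Put $T(\mu)=\mu(A-s)-L_0$. For small $\mu$ we split off the two small eigenvalues of $L_0-\mu A$. Then $T(\mu)$ becomes the direct sum of an invertible operator and of the scalars $(\lambda_j-s)\mu-\nu_j\mu^2+O(\mu^3)$, $j=1,2$. So $\mu=0$ has algebraic multiplicity three, and its root space is $\ker L_0\oplus\R g_k$. By Lemma \ref{res} and a Neumann series, there is $\gamma>0$ such that $T(\mu)^{-1}$ exists for $|\mathrm{Re}\,\mu|\le\gamma$, $\mu\ne0$, and is bounded away from $\mu=0$. All bounds are uniform in $\ph_0$.

Let $K$ be the residue of $T^{-1}$ at $0$. We use the spectral decomposition of linear pencils \cite[Ch.~IV]{GGK}. It says that $\bP=K(A-s)$ is a projection onto the root space, that $G(\mu)=T(\mu)^{-1}(I-(A-s)K)$ is analytic at $0$, and that the equation splits as
$$
c'=Jc+Kn(u),\qquad u-c=G(\p_x)n(u),\qquad c=\bP u .
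$$
Here $J=KL_0$ vanishes on $\ker L_0$, and $Jg_k=e_k$. By Plancherel's theorem, $G(\p_x)$ is bounded from $e^{\pm\gamma x}H^1_xH^-$ to $e^{\pm\gamma x}H^1_xH^+$. By Cauchy's theorem the two definitions agree on the intersection. So $G(\p_x)$ acts on the sums of these spaces, which are the $H^1_x$ spaces with weight $e^{-\gamma|x|}$. We call $X$ the one with values in $H^+$.

We truncate as in \cite{Mi}. For small $\varrho$, let $n^\varrho(u)=\chi(|\bP u|/\varrho)n(u)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $\cS\subset X$ be the closed set of all $u$ with $|c'-Jc|\le\varrho$ and $\|u-c\|_{H^1(I;H^+)}\le\varrho$ on every unit interval $I$. If $n^\varrho(u)$ is not identically zero on $I$, then $\|u\|_{H^1(I;H^+)}\ls\varrho$. Hence, on $\cS$ and in the $H^1(I)$ norms, $n^\varrho$ has size $O(\varrho^2)$ and Lipschitz constant $O(\varrho)$. Since $G(\p_x)$ commutes with translations, the map
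$$
u\mapsto e^{xJ}c_0+\int_0^xe^{(x-x')J}Kn^\varrho(u)\d x'+G(\p_x)n^\varrho(u)
$$
is a contraction of $\cS$. Its fixed point $u(\cdot\,;c_0)$ is the only solution in $\cS$ of the truncated equation with $c(0)=c_0$. It is Lipschitz in $c_0$, and $\Theta(c_0)=u(0;c_0)-c_0\in H^+$ has Lipschitz constant $O(\varrho)$. Uniqueness gives $u(x+\cdot\,;c_0)=u(\cdot\,;c(x))$. Therefore
\begin{equation}\label{cm}
u=c+\Theta(c),\qquad c'=Jc+Kn^\varrho(c+\Theta(c)),\qquad\|u'(x+\cdot)\|_X\ls|c'(x)| .
\end{equation}

\emph{Step 2: a scalar equation.} Consider the region $|c|\le\varrho/C$, with $C$ large. There the truncation is inactive, and we can write uniquely $c=\bP(\cM(U)-M_{\ph_0})+pg_k$, with $p\in\R$. The equilibria are constant solutions, so they satisfy \eqref{cm}. Subtracting, we get $c'=p(e_k+O(\varrho))$ and $F-\cM(U)=p(g_k+O(\varrho))$. On a nonconstant orbit $p$ never vanishes. Since $g_k$ has no mass and no transverse momentum,
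\begin{equation}\label{ce}
\ph'=p(1+O(\varrho)),\qquad F'=\ph'(e_k+O(\varrho)),\qquad g=\ph'(g_k+O(\varrho)).
\end{equation}

Let $(m_0,m_1,m_2)=\int(1,\psi_\ph,\p_\ph\psi_\ph)(v_1-s)g\d v$. Both $1$ and $\psi_{\ph(x)}$ annihilate $Q(F(x))$. So there is a constant $m$ such that
$$
\rho y+m_0=m,\qquad\rho(c_2\cos\ph-s)\ph'-\sigma\sin\ph\,\rho'+m_1'-m_2\ph'=0 .
$$
We eliminate $\rho'$ and take $\ph$ as the variable. The quantity $Z=m_1+\sigma Nm_0/c_1$ then satisfies exactly
$$
\frac{\d Z}{\d\ph}=-(m-m_0)\frac P{y^2}+m_2+\frac\sigma{c_1}m_0\,\p_\ph N .
$$
By \eqref{ce}, $m_j=\ph'(\mu_j+O(\varrho))$ and $Z=\ph'(\zeta_k+O(\varrho))$, and $\zeta_k\ne0$ by \eqref{nu}. Also $P=O(\varrho)$. So the right side equals $-mPy^{-2}+(\vartheta_k+O(\varrho))Z$. At $(\ph_0,s)$ we have $\p_\ph P=-\lambda_k'\p_sP$ and $\p_sP=-y(1+\sigma N_k^2/c_1)$. Thus, with an integrating factor $w(\ph)=\exp(-(\vartheta_k+O(\varrho))(\ph-\ph_0))$,
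\begin{equation}\label{ode}
\frac{\d(wZ)}{\d\ph}=-mw\frac P{y^2}=\frac{\zeta_k\lambda_k'}{\nu_k}(\ph-\ph_0)(1+O(\varrho)).
\end{equation}

\emph{Step 3: proof of a).} Take $c_0=-\lambda_k'\delta^2g_k/(8\nu_k)$ and $\varrho=C_1\delta$, with $C_1$ large. Then $\ph(0)=\ph_0+O(\delta^2)$. As $Z$ does not vanish, \eqref{ode} gives $|\ph-\ph_0|\le\frac\delta2(1+O(\varrho))$ while the orbit stays in the region of Step 2. By \eqref{ce} and the monotonicity of $\ph$, we get $|u|_+\ls\delta$, with a constant independent of $C_1$. So the orbit never leaves that region, and $F'$ is integrable. The limits $F(\pm\infty)$ have $p=0$, so they are equilibria and $Z$ vanishes there. Now \eqref{ode} gives the values of $\ph_\pm$.

If the parameters converge, the profiles converge along subsequences, weakly in $H^1_{\rm loc}H^+$ and locally uniformly in $H$. The uniqueness in Step 1 identifies the limit. The end states converge as well, because \eqref{p2}, proved next, gives locally uniform exponential tails.

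\emph{Step 4: proof of b).} Any weak profile belongs to $\cS$ and lies in the region of Step 2, for some $\varrho=O(\delta_0)$. The function $Z$ vanishes at $\ph_\pm$ and not in between. By \eqref{ode}, $\ph_0$ lies between $\ph_-$ and $\ph_+$, and $\ph_++\ph_--2\ph_0=O(\varrho\delta)$. Integrating \eqref{ode} from the endpoint on the same side of $\ph_0$ gives \eqref{p2} with error $O(\varrho)$. By \eqref{ce}, $F/\rho(0)-M_{\ph_0}$ and its derivative are then $O(\delta)$. So we can repeat the argument for $F/\rho(0)$ with $\varrho=O(\delta)$. This gives \eqref{p2}, and \eqref{p1} follows from \eqref{cm} and \eqref{ce}. Finally $\int wPy^{-2}\d\ph=0$, with $w=e^{-\vartheta_k(\ph-\ph_0)}+O(\delta^2)$ and $P=O(\delta)$. This is \eqref{p3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
The inequalities follow from Proposition \ref{prof} b), and the mass balance from $\rho_\pm y(\ph_\pm,s)=m$. Let $w$ be a smooth positive weight with $\int_{\ph_-}^{\ph_+}wP\d\ph=O(\delta^4)$. A Taylor expansion at $\bar\ph$ gives
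$$
P(\bar\ph,s)+\frac{\delta^2}{24}\Big(\p_\ph^2P+2\,\p_\ph P\,\frac{w'}w\Big)=O(\delta^3).
$$
Since $\lambda_k'=-\p_\ph P/\p_sP$, this is \eqref{RH} with $\Gamma_k=w'/w$. For the weight in \eqref{p3}, the identity $\p_\ph y=-Ny$ gives $\Gamma_k=2N_k-\vartheta_k$.
\end{proof}

\section{Stability of the wave patterns}\label{sec4}

In this section the components $U_1,U_2$ of $U$ are Riemann invariants. Thus $\cA=\mathrm{diag}(\lambda_1,\lambda_2)$, and we normalize $\p_k\lambda_k(U_*)=1$. We transform $\Pi_U$ accordingly, so that \eqref{Pi} still holds. The letter $j$ denotes the index other than $k$, and $\|\cdot\|$ is the norm of $L^2_x$.

We also change the decomposition of $f$. By the implicit function theorem, every $f$ near $M$ in $H$ can be written uniquely as
$$
f=\cM(U)+g,\qquad\Pi_Ug=0 .
$$
The map $U(f)$ is smooth for the norm of $H^-$, and $DU(f)=(I+O(|g|))\Pi_U$. Moreover $\Pi_UQ(f)=\Pi_U(Q(f)-L_Ug)=O(|g|^2)$. Hence, if $f_t+Af_x=Q(f)+S$, then
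\begin{equation}\label{macro}
U_t+\cA(U)U_x+(\Pi_UAg)_x=B_1(f)[g,g]+B_2(f)[g,f_x]+DU(f)S,
\end{equation}
where $B_1,B_2$ are bounded bilinear maps on $H$ that depend smoothly on $f$. We define the Chapman-Enskog corrector and the viscosity matrix by
$$
\cG(U)=L_U^{-1}\big(AD\cM(U)-D\cM(U)\cA(U)\big),\qquad\mathcal B=-\Pi A\cG,
$$
with the inverse taken in $\ker\Pi_U$. By \eqref{nu}, the diagonal entries of $\mathcal B$ are $\nu_1,\nu_2$.

Fix a wave pattern with middle state $U_m$. Let $\delta_k$ be the variation of $U_k$ across the $k$-wave, and $\delta=\delta_1+\delta_2$. We attach to each wave a pair $(\bar U^k,\bar g^k)$.

For a shock, it is the decomposition of $F(x-s_kt-X_k(t))$. Here the profile is centered by $\ph(0)=\bar\ph$, and the shift $X_k$, with $X_k(0)=0$, is chosen below.

For a rarefaction with extreme speeds $\lambda^\pm$, we follow \cite{MaN}. Let $\Lambda$ solve $\Lambda_t+\Lambda\Lambda_x=0$, with $2\Lambda(0,x)=\lambda^++\lambda^-+(\lambda^+-\lambda^-)\tanh x$. Let $\bar U^k$ be the point of the rarefaction curve where $\lambda_k=\Lambda$, and let $\bar g^k=\cG(\bar U^k)\bar U^k_x$ and $X_k=0$. On the characteristic issued from $x_0$, and with $l=\Lambda_x(0,x_0)$,
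$$
\Lambda_x=\frac l{1+tl},\qquad|\Lambda_{xx}|+|\Lambda_{xxx}|\ls\frac l{(1+tl)^3}.
$$
So $\Lambda_x^2+|\Lambda_{xx}|+|\Lambda_{xxx}|$ is $O(\min(\delta,1/t))$ in $L^1_x\cap L^\infty_x$. Outside the fan, $\Lambda$ approaches $\lambda^\pm$ exponentially in the distance to the fan.

The approximate solution is
$$
\bar U=\bar U^1+\bar U^2-U_m,\qquad\bar g=\big(I-D\cM(\bar U)\Pi_{\bar U}\big)(\bar g^1+\bar g^2),\qquad\bar f=\cM(\bar U)+\bar g,
$$
so that $U(\bar f)=\bar U$. Put $p_k=|\p_x\bar U^k_k|$ and $p=p_1+p_2$. By Proposition \ref{prof},
\begin{equation}\label{bg}
|\bar g|_++|\bar f_x|_+\ls p\ls\delta,\qquad|\p_x\bar U_j^k|\ls\delta p_k,\qquad\int p_k\d x=\delta_k .
\end{equation}

\begin{lemma}\label{resid}
If the $|\dot X_k|$ are small, then $\bar f_t+A\bar f_x=Q(\bar f)-\sum_k\dot X_kS_k+\cR$, where the sum is over the shocks and
$$
DU(\bar f)S_k=\bar U^k_x,\qquad\|S_k\|^2_{H^1_xH}\ls\delta_k^3,\qquad\|\cR\|_{L^1_xH^-}+\|\cR\|_{H^1_xH^-}\ls\min(\delta,1/t).
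$$
\end{lemma}

\begin{proof}
Take $S_k=-\p\bar f/\p X_k$. Its properties follow from $U(\bar f)=\bar U$, \eqref{p1} and \eqref{p2}. Then $\cR$ is the residual computed with frozen shifts. It is a smooth function of $\bar U$ and of the quantities $Y^k=(\bar U^k_t,\bar U^k_x,\bar g^k,\bar g^k_t,\bar g^k_x)$, and it vanishes when $Y^1=Y^2=0$. So it is the sum of the residuals of the two single waves and of smooth multiples of
$$
Y^1\otimes(\bar U^2-U_m),\qquad Y^2\otimes(\bar U^1-U_m),\qquad Y^1\otimes Y^2 .
$$
A single shock has no residual. For a single rarefaction, the corrector cancels the terms linear in $\Lambda_x$. What remains is a combination of $\Lambda_{xx}$ and $\Lambda_x^2$ with smooth coefficients, and it obeys the stated bound.

Each $Y^k$ is bounded in $L^1_x\cap H^1_x$. Cut the line at $x=(\lambda_1+\lambda_2)(\ph_*)t/2$. On the half line away from the $k$-wave, the $L^\infty$ norm of $\bar U^k-U_m$ and the $L^1\cap H^1$ norm of $Y^k$ are $O(\delta_ke^{-c\delta_kt})$. This is $O(\min(\delta,1/t))$, which bounds the three products.
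\end{proof}

\begin{proposition}\label{stab}
Let $\eps=1$. If $\delta_0$ and $\|f(0)-\bar f(0)\|_{H^1_xH}$ are small enough, then \eqref{kin} has a global solution $f$. There are shifts $X_k$ such that $h=f-\bar f$ satisfies
$$
\sup_t\|h\|^2_{H^1_xH}+\int_0^\infty\Big(\|h_x\|^2+\sum_k\delta_k\dot X_k^2\Big)\d t\ls I_*:=\|h(0)\|^2_{H^1_xH}+\delta^{1/2},
$$
and $\|h(t)\|_{L^\infty_xH}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The map $Q_1$ is locally Lipschitz from $H^1_xH$ to $H^1_xH^-$. So Picard iteration in \eqref{lin} gives a local solution with $h\in C_tH^1_xH\cap L^2_tH^1_xH^+$, which continues as long as $h$ stays small. It suffices to prove an a priori estimate. Let $W=U-\bar U$ and $G=g-\bar g$.

\emph{Weights and shifts.} Choose smooth positive functions $b_k(U)$ with $b_k(U_*)=1$ and
\begin{equation}\label{bk}
(\lambda_k-\lambda_j)\p_jb_k+b_k\p_j\lambda_k=0 .
\end{equation}
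Let $\omega_k=1\pm K(\bar U^j_j-U_{m,j})$, where the constant $K$ is fixed in Step 4 and depends only on the model and $\ph_*$. The $j$-wave is monotone and travels at a speed close to $\lambda_j$. So we can choose the sign such that
\begin{equation}\label{good}
(\p_t+\lambda_k(U)\p_x)\omega_k\le-cKp_j,\qquad c=(\lambda_2-\lambda_1)(\ph_*)/2 .
\end{equation}
Put $a_k=\omega_kb_k(U)$, which is close to $1$. For a shock, $X_k$ solves the Lipschitz differential equation
\begin{equation}\label{shift}
\dot X_k=-\frac1{\delta_k}\int\sum_{i=1}^2a_iW_i\,\p_x\bar U_i^k\d x .
\end{equation}
Then $|\dot X_k|\ls\|W\|_{L^\infty}$ and $\delta_k\dot X_k^2\ls\int p|W|^2\d x$.

We assume that the following quantity is small:
$$
\cN^2=\sup_{t\le T}\|h\|^2_{H^1_xH}+\int_0^T\!\!\int\big(|h_x|^2+|G|^2+p|W|^2\big)\d x\d t .
$$
Call a number \emph{negligible} if, for every $\eta>0$, it is bounded by $\eta\cN^2+C_\eta I_*$ once $\delta_0$ and $\cN$ are small in terms of $\eta$, uniformly in $T$. The product of $\cN$ with the square root of a negligible number is negligible. Write $u\simeq w$ if the squared $L^2_{t,x}$ norm of $u-w$ is negligible. The norm in $v$ is that of $H$, or of $H^-$ in evolution equations. Our goal is to show that $\cN^2$ is negligible.

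Let $d=|h_x|+|G|+p|W|$. Then $\iint d^2\ls\cN^2$, and
$$
(\delta_0+\cN)d\simeq0,\qquad p|h|\simeq0 .
$$
By Lemma \ref{resid}, the same holds for $\cR$, for $\dot X_kS_k$, and for their $x$ derivatives.

\emph{Step 1: the derivative is macroscopic.} The function $h_x$ solves \eqref{lin} with the source
$$
(DQ(f)-L)h_x+(DQ(f)-DQ(\bar f))\bar f_x+\sum\dot X_k\p_xS_k-\cR_x\simeq0 .
$$
By Lemma \ref{evol} c), $\sup_t\|h_x\|^2$ is negligible and $h_x^\perp\simeq0$, even in $H^+$. We have
$$
W_x=DU(f)f_x-DU(\bar f)\bar f_x=\Pi h_x+O\big((\delta_0+\cN)|h_x|+p|h|\big),
$$
and likewise $G_x\simeq h_x^\perp$. Therefore
\begin{equation}\label{s1}
h_x\simeq D\cM\,W_x,\qquad G_x\simeq0,\qquad\sup_t\|W_x\|^2\ \text{is negligible}.
\end{equation}

Subtracting the equations \eqref{macro} for $f$ and $\bar f$ gives
\begin{equation}\label{W}
W_t+\cA(U)W_x+(\cA(U)-\cA(\bar U))\bar U_x+\cJ_x=\sum\dot X_k\bar U^k_x+O\big((|G|+p)d+|\cR|_-\big),
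\end{equation}
where $\cJ=\Pi_UAg-\Pi_{\bar U}A\bar g$. We have $|\cJ|\ls d$, $\cJ\simeq\Pi AG$ and $|\cJ_x|\ls|G_x|+p|h|+(|G|+p)d$. Hence
\begin{equation}\label{s2}
W_t\simeq-\cA W_x .
\end{equation}

\emph{Step 2: the microscopic part.} Since $Q$ vanishes on the equilibria, $Q(f)-Q(\bar f)\simeq LG$. Since $\Pi_Ug=\Pi_{\bar U}\bar g=0$, we have $|\Pi G|\ls(\delta_0+\cN)|G|+p|W|$. Also $G_t\simeq h_t-D\cM\,W_t$. By \eqref{s1} and \eqref{s2}, the equation for $h$ becomes
\begin{equation}\label{G}
G^\perp_t\simeq L(G^\perp-\cG W_x).
\end{equation}
Lemma \ref{evol} b) and \eqref{s1} give
\begin{equation}\label{s3}
\sup_t\|G\|^2+\iint\big(|G|^2+|h_x|^2\big)\ls\iint|W_x|^2+\text{negligible}.
\end{equation}

\emph{Step 3: the dissipation.} Apply $\Pi AL^{-1}$ to \eqref{G}, and put $\Xi=\Pi AL^{-1}G^\perp$. We obtain
$$
\cJ\simeq-\mathcal BW_x+\Xi_t,\qquad\Xi_x\simeq0 .
$$
We now use the identity
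$$
\int_0^T\!\!\int(u_xw_t-u_tw_x)\d x\d t=\int u_xw\d x\,\Big|_{t=0}^{t=T}.
$$
For $(u,w)=(W_k,\Xi_k)$, it shows with \eqref{s1} and \eqref{s2} that $\iint W_x\cdot\Xi_t$ is negligible. For $(u,w)=(W_1,W_2)$, it shows that $(\lambda_1-\lambda_2)(\ph_*)\iint\p_xW_1\p_xW_2$ is negligible. So only the diagonal of $\mathcal B$ matters:
\begin{equation}\label{s4}
\iint W_x\cdot\cJ=-\sum_k\nu_k\iint|\p_xW_k|^2+\text{negligible}.
\end{equation}

\emph{Step 4: the energy estimate.} Multiply the $k$-th component of \eqref{W} by $a_kW_k$, integrate, and sum over $k$. The following quantities are negligible:
\begin{gather*}
\iint|W|(d+p)d\ls(\cN+\delta^{1/2})\cN^2,\qquad\iint|W|^3|W_x|\ls\int\|W\|^2\|W_x\|^2\d t\ls\cN^4,\\
\iint|W||\cR|_-\ls\int\|W\|^{1/2}\|W_x\|^{1/2}\min(\delta,1/t)\d t\ls\delta^{1/4}\cN,
\end{gather*}
and $(\delta_0+\cN)\iint p|W|^2$. They cover the remainder in \eqref{W}. By \eqref{shift}, the shifts contribute $-\sum\delta_k\int\dot X_k^2$. Since $|\p_xa_k|\ls d+p$, the flux term $\sum\iint\p_x(a_kW_k)\cJ_k$ equals \eqref{s4} up to a negligible error.

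The transport terms contribute the integral of
\begin{equation}\label{tr}
\tfrac12\big(\p_ta_k+\p_x(\lambda_k(U)a_k)\big)W_k^2-a_kW_k\big(\lambda_k(U)-\lambda_k(\bar U)\big)\p_x\bar U_k .
\end{equation}
By \eqref{bk},
$$
\p_ta_k+\p_x(\lambda_ka_k)=b_k(\p_t+\lambda_k\p_x)\omega_k+a_k\,\p_k\lambda_k\,\p_xU_k+\omega_k\nabla b_k\cdot(U_t+\cA(U)U_x).
$$
The first term is controlled by \eqref{good}. In the third term we insert \eqref{macro} and integrate the flux by parts. The result is $O(\iint|W|(d+p)d)$. In the second term we write $\p_xU_k=\p_x\bar U_k+\p_xW_k$. We freeze the coefficient of $W_k^2\p_xW_k$ at $\bar U$ and integrate by parts, which leaves $O(\iint|W|^3|W_x|+p|W|^3)$.

Let $\iota_k=1$ for a shock and $\iota_k=-1$ for a rarefaction. By \eqref{bg}, $\p_x\bar U_k=-\iota_kp_k+O(\delta p)$. Up to negligible terms, \eqref{tr} is therefore at most
$$
-\tfrac14cKp_jW_k^2+\iota_kp_k\big(\tfrac12W_k^2+\p_j\lambda_k(U_*)W_kW_j\big).
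$$
We bound the cross term by $p_k(W_k^2/8+C_2W_j^2)$ and fix $K=4(C_2+1)/c$. This yields
\begin{multline}\label{en}
\tfrac14\|W(T)\|^2+\sum_k\int_0^T\Big(\nu_k\|\p_xW_k\|^2+\delta_k\dot X_k^2+\int p_kW_j^2\d x\Big)\d t\\
\le\sum_k\Big(\frac{\iota_k}2+\frac18\Big)\iint p_kW_k^2+\text{negligible}.
\end{multline}

For a rarefaction, the term on the right is negative. For a shock, we use the variable $\tau=\delta_k^{-1}\int_{-\infty}^xp_k\in(0,1)$. By \eqref{p1}, \eqref{p2} and \eqref{shift},
$$
\nu_k\tau_x=\tfrac12\delta_k\tau(1-\tau)(1+O(\delta_0)),\qquad\dot X_k=\int_0^1W_k\d\tau+O(\delta_0+\cN)\int_0^1|W|\d\tau .
$$
An expansion in Legendre polynomials gives
$$
\int_0^1w^2\d\tau\le\Big(\int_0^1w\d\tau\Big)^2+\frac12\int_0^1\tau(1-\tau)w_\tau^2\d\tau .
$$
Consequently
$$
\iint p_kW_k^2\le\int_0^T\big(\nu_k\|\p_xW_k\|^2+\delta_k\dot X_k^2\big)\d t+\text{negligible}.
$$
Since $\frac12+\frac18<1$, the right side of \eqref{en} is absorbed. The same holds with any earlier time in place of $T$. Hence $\sup_t\|W\|^2+\iint(|W_x|^2+p|W|^2)$ is negligible. By Step 1 and \eqref{s3}, so is $\cN^2$. Taking $\eta=1/2$ gives $\cN^2\ls I_*$, and the usual continuity argument gives the global solution and the estimate.

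Finally, the energy identity for $h_x$ and Step 1 show that $\|h_x\|^2$ and its time derivative are integrable. So $\|h_x\|\to0$, and $\|h\|_{L^\infty_xH}^2\ls\|h\|\|h_x\|\to0$.
\end{proof}

\section{Hydrodynamic limit}\label{sec5}

We return to the variables $U=(\rho,\ph)$.

\subsection{Proof of Theorem \ref{main}}

\emph{Existence of a pattern.} For $\ph_0$ near $\ph_*$ and small $a\in\R$, define a $k$-wave as follows. If $a\lambda_k'\ge0$, it is the rarefaction from the angle $\ph_0-a/2$ to $\ph_0+a/2$. Otherwise it is the shock of Proposition \ref{prof} a) with $\delta=|a|$. In both cases
$$
\ph_\pm=\ph_0\pm a/2+O(a^2),\qquad[\log\rho]=N_k(\ph_0)a+O(a^2),
$$
and these quantities are continuous in $(\ph_0,a)$. By homogeneity, $\rho_-$ can be prescribed.

We impose four conditions on the four parameters of the two waves. The outer angles are $\ph_L$ and $\ph_R$, the inner angles agree, and the jumps of $\log\rho$ add up to $\log(\rho_R/\rho_L)$. The linear part of this system is invertible, because $N_1\ne N_2$. The remainder is continuous and quadratically small. Brouwer's theorem gives a solution. Again because $N_1\neq N_2$, every wave pattern joining $U_L$ to $U_R$ has total strength $\delta$ comparable to $|U_L-U_R|$.

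\emph{The initial discontinuity.} By scaling, $f^\eps(t,x)=f(t/\eps,x/\eps)$, where $f$ solves the problem with $\eps=1$. Let $f^\flat(x)$ be a smooth path of equilibria, equal to $f(0)$ for $|x|\ge1$, with derivatives $O(\delta)$. Compose $Q_1$ with the retraction onto a small ball around $M$ in $H$, so that it becomes globally Lipschitz. The modified equation has a unique global solution with $f-f^\flat\in C_tL^2_xH\cap L^2_{t,\rm loc}L^2_xH^+$, and this difference has size $O(\delta)$ for $t\le1$.

The differences $\Delta_af=f(\cdot,\cdot+a)-f$ solve \eqref{lin} with $|F|_-\ls|\Delta_af|$. For $0<\varsigma<1$, Plancherel's theorem gives
$$
\int_0^1\|\Delta_af\|_{H^r_xH}^2\frac{\d a}{a^{1+2\varsigma}}\asymp\|f_x\|^2_{H_x^{r+\varsigma-1}H}.
$$
So, by Gronwall's inequality and Lemma \ref{evol} a), a bound on $f_x(t_1)$ in $H_x^{\varsigma-1}H$ gives a bound on $f_x$ in $L^2(t_1,1;H_x^{\varsigma-9/10}H)$. At time $0$ we can take $\varsigma=9/20$. After six steps, each on a time interval of length $1/6$, we find $t_0\le1$ with
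$$
\|f(t_0)-f^\flat\|_{H^1_xH}\ls\delta .
$$

We check that the retraction is inactive for $t\le1$. By the first of these steps, $u=f-f^\flat$ solves $u_t+Au_x-Q_0u=S$, with $S=O(\delta)$ in $L^2(0,1;H_x^{11/20}H^-)$. The part of $u$ generated by $S$ is $O(\delta)$ in $L^\infty_tH^{11/20}_xH$, hence in $L^\infty_{t,x}H$. The initial value is bounded pointwise by $u^\sharp(v)=\int|\p_xf^\flat(x,v)|\d x$, which is $O(\delta)$ in $H$. By the comparison principle for the linear Fokker-Planck equation, the part of $u$ generated by $u(0)$ is bounded pointwise by $e^{tQ_0}u^\sharp$. So $u=O(\delta)$ in $L^\infty_{t,x}H$, and $f$ solves \eqref{kin} on $[0,1]$.

\emph{Convergence.} Take any wave pattern joining $U_L$ to $U_R$. By \eqref{p1} and \eqref{p2}, $\|\bar f(0)-f^\flat\|_{H^1_xH}^2\ls\delta$. So Proposition \ref{stab} applies to $f(t_0+\cdot)$. It shows that $f$ solves \eqref{kin} globally, and that $|X_k(t)|\ls(t/\delta_k)^{1/2}$.

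In squared $L^2_xH$ norm, a shifted profile differs from the corresponding discontinuity by $O(\delta_k+\delta_k^2|X_k|)$. A smooth rarefaction differs from the centered one by $O(\delta^2)$, by $L^1$ contraction for Burgers' equation. The term $\bar g$ and the delay $t_0$ contribute $O(1)$. Hence
$$
\int|f(t,x)-\cM(U(x/t))|^2\d x\ls1+\sqrt t ,
$$
which is \eqref{rate} after rescaling. Uniform convergence away from the shocks follows from $\|h\|_{L^\infty_xH}\to0$, from $X_k(t)=o(t)$, and from the uniform convergence of $\Lambda$ to the centered fan.

The solution $f$ does not depend on the pattern, and every pattern joining $U_L$ to $U_R$ is its limit. Therefore the pattern is unique.\qed

\subsection{Properties of the jump conditions}

Let $(E,q)$ be a conservation law for smooth solutions of \eqref{soh}, that is, $\nabla q=\nabla E\,\cA$. Put $B=\p_\ph E/\rho$. The two states of a discontinuity that conserves mass lie on a curve $\rho=m/y(\ph,s)$. Integrating along this curve gives
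\begin{equation}\label{prod}
[q]-s[E]=m\int_{\ph_-}^{\ph_+}B\,\frac P{y^2}\d\ph .
\end{equation}
For $E=\log|\tan(\ph/2)|$, the jump condition is thus $\int P(y\sin\ph)^{-1}\d\ph=0$. After rescaling $x$ by $c_1$, the condition of \cite{BCPP} reads $\int Py^{-3}\d\ph=0$. By the proof of Theorem \ref{jump}, they give $\Gamma_k=N_k-\cot\ph$ and $\Gamma_k=3N_k$, as stated in the introduction.

\begin{proof}[Proof of Theorem \ref{expl}]
By symmetry we may take $\ph\in(0,\pi)$.

a) Here $c_1=c_2=1$, $\psi_\ph=v\cdot\Omega^\perp$ and $\sigma N_k^2=1$. Put $w=v-\Omega$. Hermite polynomials of degree $n$ have eigenvalue $-n$, so
$$
g_k=-\Big(N_k\cos\ph\;w\cdot\Omega+\frac{w_1\,(w\cdot\Omega^\perp)+\sigma\sin\ph}{2\sigma}\Big)M_\ph .
$$
The Gaussian moments give
$$
\mu_0=-\sigma N_k\cos^2\ph,\qquad\mu_1=-\tfrac\sigma2(1+\sin^2\ph),\qquad\mu_2=\sigma N_k\cos^2\ph+\tfrac\sigma2\sin\ph\cos\ph .
$$
Since $\p_\ph N=N\cot\ph+N^2$, the formula follows from \eqref{theta}.

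b) We use the notation of Section \ref{sec2}, with $\ph$ in place of $\ph_*$. Put $h=g_k/M$, $b=\cos(\theta+\ph)-\lambda_k$ and $\tilde\mu=\frac1{2\pi}\int_{-\pi}^\pi bh\d\theta$. From \eqref{psi},
$$
c_2=\av{\p_\theta(\psi_\ph\cos\theta)}=\frac{c_1}{1-\kappa}-\sigma,\qquad\mu_2=-\frac{\mu_0-\kappa\tilde\mu}{1-\kappa}.
$$
On $\{P=0\}$ we have
$$
\frac\sigma{c_1}\p_\ph N=\frac{(c_2+\sigma)\cos\ph-\lambda_k}y=\frac{1+\kappa\lambda_k/y}{1-\kappa}.
$$
So the terms without a factor $\kappa$ cancel in the numerator of \eqref{theta}, and exactly
\begin{equation}\label{exact}
\vartheta_k=\frac\kappa{1-\kappa}\,\frac{\tilde\mu+\lambda_k\mu_0/y}{\zeta_k}.
\end{equation}

Let $\sigma\to0$. Then $\kappa\sim2\pi\sigma^{-1}e^{-2/\sigma}$ and $c_1-c_2=O(\sigma)$. Hence $y^2\sim\sigma\sin^2\ph$ and $\sigma N_k^2\to1$. With $w=\theta/\sqrt\sigma$, and with errors in $L^2(M)$,
$$
\cL h=b\Big(N_k+\frac{\sin\theta}\sigma\Big)=-\sin\ph\,(w^2-1)+o(1),\qquad\cL\frac{\cos\theta}\sigma=w^2-1+o(1).
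$$
The Poincar\'e inequality gives $h=\frac12\sin\ph\,(w^2-1)+o(1)$. Therefore $\mu_0=\av{bh}=O(\sqrt\sigma)$, and $\lambda_k\mu_0/y=O(1)$. By \eqref{rsmall},
$$
\zeta_k=\frac\sigma{c_1}\av{h\cL h}+o(\sigma)\sim-\sigma\sin^2\ph .
$$

To find $\tilde\mu$, we integrate the equation for $h$ once. For a constant $C$,
$$
\sigma\p_\theta h=-b+\frac CM-\frac1M\int_\theta^\pi(N_kb+\p_\theta b)M\d\theta' .
$$
The integral over the whole circle is zero. So the last term is bounded, by \eqref{tail}, and it tends to zero for $0<|\theta|<\pi$. By periodicity $C\int M^{-1}\d\theta$ is bounded, and $C/M$ concentrates at $\theta=\pm\pi$. As $\av h=0$, the function $\sigma h$ converges boundedly on $(-\pi,\pi)$ to $-\int_0^\theta b_0$, where $b_0=\cos(\theta+\ph)-\cos\ph$. Since $\int_0^{\pm\pi}b_0=\mp\pi\cos\ph-2\sin\ph$, we get
$$
\sigma\tilde\mu\to-\frac1{4\pi}\Big(\int_0^\theta b_0\Big)^2\Big|_{\theta=-\pi}^{\theta=\pi}=-2\sin\ph\cos\ph .
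$$
Now \eqref{exact} gives $\vartheta_k=2\kappa\sigma^{-2}(\cot\ph+o(1))$, which is b).

c) By Proposition \ref{prof}, every state near $U_*$ is a limit of kinetic shocks of each family. Dividing $s[E]=[q]$ by $[\ph]$ gives $\nabla q=\nabla E\,\cA$. Equating the mixed derivatives of $q$, we find
\begin{equation}\label{ent}
(c_1-c_2)\cos\ph\,\p_\rho(\rho B)-\sigma\p_\ph(B\sin\ph)+c_1\rho\sin\ph\,\p_\rho^2E=0 .
\end{equation}
If $B\equiv0$, then $E$ is affine in $\rho$. Suppose that $B\not\equiv0$.

We compare \eqref{prod} with \eqref{p3}. The integral $\int(\ph-\ph_0)Py^{-2}\d\ph$ has exact order $\delta^3$. Hence
$$
N_k\rho\,\p_\rho B+\p_\ph B+\vartheta_kB=0,\qquad k=1,2 .
$$
So $B$ vanishes nowhere, and both $\rho\p_\rho\log|B|$ and $\p_\ph\log|B|$ depend only on $\ph$. Therefore $B=\rho^\omega B_0(\ph)$, with a constant $\omega$, and
\begin{equation}\label{c1}
B_0'/B_0=-\vartheta_k-\omega N_k,\qquad k=1,2 .
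\end{equation}
Dividing \eqref{ent} by $\sin\ph$ and differentiating in $\ph$ gives
\begin{equation}\label{c2}
\Big(\big((c_1-c_2)(1+\omega)-\sigma\big)B_0\cot\ph-\sigma B_0'\Big)'+c_1\omega(1+\omega)B_0=0 .
\end{equation}
By rotation invariance, $\vartheta_k$ is a rational function of $\cos\ph$, $\sin\ph$ and $\lambda_k$. It is analytic on $(0,\pi)$, since $\zeta_k\ne0$ there by Proposition \ref{propS}. So $B_0$ extends analytically and without zeros, and \eqref{c1}, \eqref{c2} hold on all of $(0,\pi)$.

For the model in a), $\vartheta_1=\vartheta_2$, so $\omega=0$. Then \eqref{c2} says that
$$
B_0(\cot\ph-\vartheta_k)=B_0\cot\ph\,\frac{3-2\cos^2\ph}{2+\cos^2\ph}
$$
is constant. This is impossible, since it vanishes only at $\ph=\pi/2$.

For the Vicsek model, suppose that such solutions exist along a sequence $\sigma\to0$, and normalize $B_0(\pi/2)=1$. By b) and \eqref{c1}, we have $\omega N_k=o(\kappa\sigma^{-2})$, $B_0\to1$ and $B_0'=-2\kappa\sigma^{-2}(\cot\ph+o(1))$. Also $(c_1-c_2)(1+\omega)-\sigma=o(\kappa/\sigma)$. Integrating \eqref{c2} from $\pi/2$ to $\ph$ gives
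$$
2\cot\ph+o(1)=\frac{\sigma\omega}\kappa\Big(\frac\pi2-\ph\Big)(1+o(1)).
$$
The choices $\ph=\pi/4$ and $\ph=\pi/6$ give the two different limits $8/\pi$ and $6\sqrt3/\pi$ for $\sigma\omega/\kappa$. This is a contradiction.
\end{proof}

\begin{remark}
The cancellation in \eqref{exact} reflects an almost conserved quantity. For a smooth solution of the Vicsek model with nonzero flux, let $\ph$ be the angle of $\Omega[f]$ and $\Psi=\ph+(1-\kappa)\psi_\ph$. By \eqref{psi}, whatever the amplitude,
$$
\p_t\int\Psi f\d v+\p_x\int v_1\Psi f\d v=\frac\kappa{2\pi}\int(\p_t\ph+v_1\p_x\ph)\frac f{M_\ph}\d v .
$$
At local equilibrium, and with the terms containing $\kappa$ dropped, this becomes
$$
\p_t(\rho\ph)+\p_x\big(\rho(c_1\ph\cos\ph-\sigma\sin\ph)\big)=0 .
$$
Here $B=1$, so the corresponding jump condition has $\Gamma_k=2N_k$. By Theorem \ref{expl}, this value is correct up to an exponentially small term at low noise, although no conservation law gives the kinetic shocks exactly.
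\end{remark}

\end{document}
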